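# A short proof of the Parshall–Scott stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a normal subgroup scheme of an affine algebraic group $G$, with $G/N$ reductive. Parshall and Scott proved that strong, tensor and numerical $G$-stability are equivalent for an $N$-module equipped with a $G$-submodule containing its socle. Their proof kills a sequence of cohomological obstructions. We instead obtain the required $G$-module in one step, as the stable image of a single endomorphism. The proof uses no cohomology, no group extensions and no induction on length.

## 1. The theorem

Let $k$ be an algebraically closed field of any characteristic. Let $G$ be a (reduced) affine algebraic group over $k$, let $N$ be a closed normal subgroup scheme, and put $H=G/N$. **We assume throughout that the identity component $H^\circ$ is reductive.**

Modules are rational and, unless stated otherwise, finite-dimensional. We regard $H$-modules as $G$-modules on which $N$ acts trivially. The symbol $\operatorname{soc}$ always means the $N$-socle.

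Let $Q$ be an $N$-module. Let $V$ be a $G$-module whose restriction to $N$ is a submodule of $Q$. Consider the following conditions, of which (1)–(3) are defined in [PS, §2.2].

**(0)** There is a $G$-module $M$ that contains $Q$ as an $N$-direct summand, in such a way that the inclusion $V\subseteq M$ is $G$-linear.

**(1)** *Strong stability.* There is a morphism of schemes $\alpha:G\to GL(Q)$ such that
$$\alpha(1)=1,\qquad \alpha(ng)=n\,\alpha(g),\qquad \alpha(gn)=\alpha(g)\,n,\qquad \alpha(g)v=gv$$
for all points $g,n,v$ of $G,N,V$ over any commutative $k$-algebra. (In [PS] the second identity is written $\alpha(g)n=(gng^{-1})\alpha(g)$. This is equivalent, given the third.)

**(2)** *Tensor stability.* For some $H$-module $Y\neq0$, the $N$-action on $Q\otimes Y$ extends to a $G$-action that restricts to the tensor product action on $V\otimes Y$.

**(3)** *Numerical stability.* Condition (0) holds with $M|_N=Q\oplus R$, where $R\cong Q^{\oplus(d-1)}$ for some $d\geq1$.

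**Theorem 1.** *If $\operatorname{soc}Q\subseteq V$, then (0), (1), (2) and (3) are equivalent. Moreover, for any $M$ as in (0), the $G$-module $Q\otimes Y$ in (2) can be chosen isomorphic to a $G$-direct summand of $M\otimes Y$.*

The equivalence of (1), (2) and (3) is the main theorem of Parshall and Scott [PS, Theorem 3.3], including its extension to disconnected groups [PS, §4.1]. Their Theorem 1.1 is the implication (0)⇒(3) for $G$ reductive, $N=G_r$ a Frobenius kernel, and $V=\operatorname{soc}Q$.

### Previous work

The theorem gives a stable form of the Humphreys–Verma conjecture, which asserts that projective indecomposable $G_r$-modules extend to $G$. The conjecture itself remains open; see [BNPS] for a recent survey. Numerical stability of these particular modules was first proved in [PS0], using tilting modules.

The only proof of the general theorem that I know of is the original one. It develops Schreier systems for group schemes and, following Cline and Donkin [D], builds an extension of $G$ by a unipotent group. It then climbs the socle series of $Q$. At each stage it:

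- kills a class in $H^2(G/N,-)$ by tensoring with a new module;
- lifts the trivializing cochain, so that strong stability survives to the next stage.

Rumynin and Westaway [RW] later treated the extension problem without Schreier systems, but still through successive cohomological obstructions. Sobaje [S] studied it through the action of $G$ on the variety of $G_r$-summands of a $G$-module.

### What is new

The new part is the proof of the substantial implication (0)⇒(2), given in §3. We replace the $N$-linear projection $M\to Q$ by a $G$-linear endomorphism of $M\otimes Y$ and apply Fitting's lemma. This takes the place of §§2.1, 2.3 and 2.4 of [PS], of their Lemma 3.2, and of their induction.

The method also gives three things not stated in [PS]:

- the direct summand assertion in Theorem 1;
- an explicit choice of $Y$ (§5);
- a version with no hypothesis on the socle (§5).

The splitting lemma of §2 is essentially known. The formal implications of §4 follow [PS] and [D]. We prove all of them in full.

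Beyond basic facts on algebraic groups and their modules, we quote one classical result [J, II.3.18 and II.10.2].

> **Steinberg modules.** Suppose $\operatorname{char}k=p>0$, and let $L$ be the product of a torus and a simply connected semisimple group. For $t\ge1$, the $L$-module $\mathrm{St}_t$ is simple and projective as a module for the Frobenius kernel $L_t$.

## 2. A splitting lemma

The following use of Steinberg modules goes back to Haboush [H]. For closely related statements, see [PS, Lemma 2.5] and [CEH, §3.3].

**Lemma 2.** *Let $\varepsilon:W\to k$ be a nonzero map of $H$-modules. There are an $H$-module $Y\ne0$ and an $H$-map $s:Y\to W\otimes Y$ with $(\varepsilon\otimes1)s=1_Y$.*

*Proof.* We may assume that $H$ is connected. Indeed, if $(Y,s)$ works for $H^\circ$, then its image under $\operatorname{ind}_{H^\circ}^H$ works for $H$, by the tensor identity. In characteristic $0$, complete reducibility lets us take $Y=k$. So let $\operatorname{char}k=p>0$.

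First suppose that $H$ is the product of a torus and a simply connected semisimple group. Fix a maximal torus $T$ and a basis $\chi_1,\dots,\chi_l$ of its cocharacter lattice. Choose $t\geq 1$ such that
$$p^t>|\langle\nu,\chi_i\rangle|\quad\text{for all weights $\nu$ of $W$ and all $i$.}\tag{A}$$
Put $Y=\mathrm{St}_t$. Since $Y$ is projective over $H_t$, the surjection $\varepsilon\otimes1$ has a section
$$s\in Z:=\operatorname{Hom}_{H_t}(Y,W\otimes Y).$$
It suffices to show that $H$ acts trivially on $Z$.

The group scheme $H_t$ acts trivially on $Z$, so every weight $\mu$ of $Z$ is divisible by $p^t$. Since $Y$ is simple over $H_t$, the evaluation map $Z\otimes Y\to W\otimes Y$ is an injective $H$-map. For $\chi=\pm\chi_i$, compare the largest values of $\chi$ on the weights of these two tensor products. The contribution of $Y$ cancels, and (A) gives $\langle\mu,\chi\rangle<p^t$. Hence $\mu=0$. So $T$ acts trivially on $Z$, and so does $H$, which is generated by the conjugates of $T$.

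A general connected $H$ is the quotient of such a product by a finite central subgroup scheme $C$. Construct $s:\mathrm{St}_t\to W\otimes\mathrm{St}_t$ for the product. As $C$ acts on $\mathrm{St}_t$ by a character, $Y=\mathrm{St}_t\otimes\mathrm{St}_t^*$ is an $H$-module, and $s\otimes1$ is the required section. ∎

## 3. The main step: (0) implies (2)

We use the following elementary fact: *an $N$-map that is injective on the socle is injective.*

Let $M$ be as in (0), and let $e\in\operatorname{End}_N(M)$ be a projection onto $Q$. We may assume that $Q\neq0$, so that $V\ne0$.

**Step 1. An equivariant substitute for $e$.** Conjugation makes $\operatorname{End}_N(M)$ an $H$-module. Put
$$W=\{\,w\in\operatorname{End}_N(M)\ :\ w(\operatorname{soc}M)\subseteq V,\ \text{ and $w$ acts on $V$ as a scalar }\varepsilon(w)\,\}.$$
The group $G(k)$ preserves $V$. It also preserves $\operatorname{soc}M$, because it normalizes $N$. Since $G$ is reduced, $W$ is an $H$-submodule and $\varepsilon:W\to k$ is an $H$-map.

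We have $e(\operatorname{soc}M)\subseteq\operatorname{soc}Q\subseteq V\subseteq Q$. Hence $e\in W$ and $\varepsilon(e)=1$, so Lemma 2 supplies $Y$ and $s$. Define the $G$-map
$$f:\ M\otimes Y\xrightarrow{\ 1\otimes s\ }M\otimes W\otimes Y\xrightarrow{\ x\otimes w\otimes y\ \mapsto\ w(x)\otimes y\ }M\otimes Y.\tag{B}$$
Explicitly, if $s(y)=\sum w_i\otimes y_i$, then
$$f(x\otimes y)=\sum w_i(x)\otimes y_i\qquad\text{and}\qquad\sum\varepsilon(w_i)y_i=y.$$
Since $N$ acts trivially on $Y$, we have $\operatorname{soc}(M\otimes Y)=(\operatorname{soc}M)\otimes Y$. The definition of $W$ therefore gives:

- **(a)** $f$ is the identity on $V\otimes Y$;
- **(b)** $f$ maps $\operatorname{soc}(M\otimes Y)$ into $V\otimes Y$.

**Step 2. The stable image of $f$ is $Q\otimes Y$.** Put $P=f^m(M\otimes Y)$, where $m=\dim(M\otimes Y)$. By Fitting's lemma, $P$ is a $G$-direct summand of $M\otimes Y$, and $f$ is an automorphism of $P$. By (b) and (a),
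$$\operatorname{soc}P=f(\operatorname{soc}P)\subseteq V\otimes Y\subseteq P.$$
By hypothesis we also have
$$\operatorname{soc}(Q\otimes Y)\subseteq V\otimes Y\subseteq Q\otimes Y.$$

Now consider the two $N$-maps
$$e\otimes1:\ P\to Q\otimes Y,\qquad\qquad f^m:\ Q\otimes Y\to P.$$
Each is the identity on $V\otimes Y$, which contains the socle of its source. So both are injective, and by dimension both are bijective.

Transport the $G$-action from $P$ to $Q\otimes Y$ along $e\otimes1$. The resulting action extends that of $N$, and it is the tensor product action on $V\otimes Y$. This proves (2), together with the last assertion of Theorem 1. ∎

## 4. The formal implications

These arguments are those of [PS, Lemma 2.3, Lemma 3.1 and §4.3]. The formula for $\alpha$ is due to Donkin [D].

**(2)⇒(3).** Tensor the $G$-module $Q\otimes Y$ with $Y^*$. Let $c\in Y\otimes Y^*$ be the nonzero invariant corresponding to $1_Y$. Extending $c$ to a basis of $Y\otimes Y^*$ decomposes $Q\otimes Y\otimes Y^*$ over $N$ into copies of $Q$, one of which is $Q\otimes c$. The map $v\mapsto v\otimes c$ is $G$-linear on $V$.

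**(3)⇒(0).** This is immediate.

**(0)⇒(1).** With $e$ as in §3, define a morphism $\alpha:G\to\operatorname{End}_k(Q)$ by $\alpha(g)x=e(gx)$. The four identities in (1) hold because $e$ is $N$-linear and is the identity on $Q\supseteq V$.

For $g\in G(k)$, the $N$-map $g^{-1}eg$ is the identity on $V\supseteq\operatorname{soc}Q$, so it is injective on $Q$. Hence $\alpha(g)$ is invertible, and $\alpha$ maps into $GL(Q)$.

**(1)⇒(0).** Consider the possibly infinite-dimensional $G$-module
$$\operatorname{ind}_N^GQ=\{\text{morphisms }\varphi:G\to Q\ :\ \varphi(ng)=n\varphi(g)\},\qquad(h\varphi)(g)=\varphi(gh).$$
For $x\in Q$, put $i(x)(g)=\alpha(g)x$. The last three identities in (1) show, in order, that:

- $i(x)$ lies in $\operatorname{ind}_N^GQ$;
- $i$ is $N$-linear;
- $i|_V$ is $G$-linear.

The first identity shows that the $N$-map $\varphi\mapsto\varphi(1)$ is a left inverse of $i$. Take for $M$ the $G$-submodule generated by $i(Q)$, which is finite-dimensional.

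This completes the proof of Theorem 1. ∎

## 5. Two by-products

Neither of these is needed for Theorem 1.

**An explicit $Y$.** Let $G$ be semisimple and simply connected in characteristic $p$, and let $N=G_r$. Identify $H$ with $G$ by the $r$th Frobenius map, and take the simple coroots as the $\chi_i$ in (A). The weights of $W$ as a $G$-module are differences of weights of $M$. So Theorem 1 holds with the single twisted Steinberg module $Y=\mathrm{St}_t^{(r)}$, for any $t\geq1$ such that
$$p^{\,r+t}>\langle\mu-\mu',\beta^\vee\rangle$$
for all weights $\mu,\mu'$ of $M$ and all simple roots $\beta$.

**Removing the socle hypothesis.** A different choice of $W$ shows that the first conclusion of [PS, Theorem 1.1] needs no assumption on the socle.

**Proposition 3.** *Suppose that $H$ is connected. If an $N$-module $Q$ is an $N$-direct summand of a $G$-module $M$, then $Q^{\oplus d}$ extends to a $G$-module for some $d\geq1$.*

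*Proof.* By taking common multiples, we may assume that $Q$ is indecomposable. Write $M|_N=Q^{\oplus a}\oplus R$, where $a\ge1$ and $R$ has no summand isomorphic to $Q$. Let $e$ be the projection onto $Q^{\oplus a}$.

Put $E=\operatorname{End}_N(M)$ and $J=\operatorname{rad}E$. The image of $e$ in $E/J$ is a nonzero central idempotent. There are finitely many central idempotents, so the connected group $H$ fixes each of them. Hence $W=ke\oplus J$ is an $H$-module, and the coefficient of $e$ defines a nonzero $H$-map $\varepsilon:W\to k$.

Lemma 2 and formula (B) give a $G$-endomorphism $f$ of $M\otimes Y$. It is congruent to $e'=e\otimes1$ modulo the nilpotent ideal $J\otimes\operatorname{End}_k(Y)$ of $\operatorname{End}_N(M\otimes Y)$.

The Fitting projection $\pi$ onto the stable image $P$ of $f$ has the form $u(f)$, for a polynomial $u$ with $u(0)=0$ and $u(1)=1$. So $\pi\equiv e'$ modulo the same ideal. The element $z=\pi e'+(1-\pi)(1-e')$ is then congruent to $1$, hence invertible, and it satisfies $\pi z=ze'$. Thus $z$ is an $N$-isomorphism from $Q^{\oplus a}\otimes Y$ onto the $G$-module $P$. ∎

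## References

[BNPS] C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, *On Donkin's Tilting Module Conjecture IV: New Frontiers*, arXiv:2609.13483.

[CEH] K. Coulembier, I. Entova-Aizenbud and T. Heidersdorf, *Monoidal abelian envelopes and a conjecture of Benson–Etingof*, arXiv:1911.04303.

[D] S. Donkin, *A note on the characters of the projective modules for the infinitesimal subgroups of a semisimple algebraic group*, Math. Scand. 51 (1982), 142–150.

[H] W. J. Haboush, *Reductive groups are geometrically reductive*, Ann. of Math. 102 (1975), 67–83.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[PS] B. J. Parshall and L. L. Scott, *Variations on a theme of Cline and Donkin*, arXiv:1003.3897.

[PS0] B. J. Parshall and L. L. Scott, *Bounding Ext for modules for algebraic groups, finite groups and quantum groups*, arXiv:0909.5207.

[RW] D. Rumynin and M. Westaway, *Integration of modules I: stability*, Pacific J. Math. 301 (2019), no. 2; arXiv:1708.06620.

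[S] P. Sobaje, *Varieties of $G_r$-summands in rational $G$-modules*, arXiv:1605.06330.
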